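\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\calC}{{\mathcal C}} \nc{\calF}{{\mathcal F}} \nc{\calG}{{\mathcal G}}
\nc{\calO}{{\mathcal O}} \nc{\calP}{{\mathcal P}} \nc{\calT}{{\mathcal T}}
\nc{\calU}{{\mathcal U}} \nc{\calZ}{{\mathcal Z}}
\nc{\bbA}{{\mathbb A}} \nc{\bbG}{{\mathbb G}} \nc{\bbQ}{{\mathbb Q}}
\nc{\Gr}{{\on{Gr}}} \nc{\GL}{{\on{GL}}} \nc{\Res}{{\on{Res}}}
\nc{\Spec}{\on{Spec}} \nc{\ord}{\on{ord}} \nc{\df}{\on{def}}
\nc{\bK}{{\bar K}} \nc{\Ga}{\Gamma}
\nc{\pot}[1]{[\![#1]\!]} \nc{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title{Parahoric group schemes in families}
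\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth affine group scheme on a family of smooth curves which is parahoric on a closed fiber. We prove that it stays parahoric under generization, that its Beilinson-Drinfeld Grassmannian is ind-proper, and that its Schubert varieties degenerate with multiplicity one. Nothing is assumed about the characteristic or the ramification. For quasi-split groups which are simply connected or adjoint, such a family exists if and only if the total Artin conductor is constant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a noetherian scheme, and let $X\to S$ be smooth and quasi-projective of relative dimension one. Let $\calG$ be a smooth affine $X$-group scheme with connected fibers, reductive over an open subset which is dense in every fiber of $X\to S$. If $x\in X(\Omega)$ is a point with values in an algebraically closed field, then the completed local ring of $X_\Omega$ at $x$ is a power series ring $\Omega\pot{t}$. We call $\calG$ \emph{parahoric at $x$} if its base change to this ring is parahoric in the sense of \cite{BT}. For a relative divisor $D\subset X$, finite and flat over $S$, the \emph{BD-Grassmannian} $\Gr_{\calG,D}$ is the functor on $S$-schemes which classifies $\calG$-torsors trivialized away from $D$.

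If $S$ is the spectrum of an algebraically closed field, Richarz \cite{Ri} proves that $\Gr_{\calG,D}$ is ind-proper precisely when $\calG$ is parahoric along $D$. The theory of local models needs such a statement over other bases, above all in mixed characteristic. There the group varies with the fiber, and several tame branch points may collide into a wild one. Our first result treats all families at once.

\bigskip
\noindent{\bf Theorem A.} \emph{i) If $\calG$ is parahoric at a point of $X$, then it is parahoric at every generization of this point.\smallskip\\
ii) The group $\calG$ is parahoric at all closed points of $D$ if and only if $\Gr_{\calG,D}\to S$ satisfies the valuative criterion of properness for discrete valuation rings. In this case $\Gr_{\calG,D}$ is ind-projective, locally on $S$, if $S$ is an excellent Dedekind scheme or if $\calG$ is a closed subgroup of some $\GL_n$ with quasi-affine quotient.\smallskip\\
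iii) Let $S$ be the spectrum of a discrete valuation ring, and let $\calG$ be parahoric at a closed point $z$ of the special fiber. Then every $\calG$-torsor on $X\setminus\{z\}$ extends to $X$.}
\bigskip

Ind-projectivity was known for particular families built from root data, by Pappas-Zhu \cite{PZ}, Levin \cite{Le}, Louren\c{c}o \cite{Lo} and Fakhruddin-Haines-Louren\c{c}o-Richarz \cite{FHLR}. In Theorem A no description of $\calG$ is required, and over a local base only the closed fiber has to be inspected. Part iii) is due to Colliot-Th\'el\`ene and Sansuc \cite{CTS} if $\calG$ is reductive. The extension theorems of Kisin-Pappas \cite{KP} and Ansch\"utz \cite{An} concern a different situation, in which the group degenerates along the whole special fiber.

Next we ask which families of reductive groups have a parahoric model. Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. Let $A$ be the henselization of $R[t]$ at $(\pi,t)$, and let $U=\Spec A[1/f]$ for a non-unit $f\in A\setminus\pi A$. Let $G$ be a \emph{quasi-split} group over $U$, by which we mean the twist of a pinned split reductive group by a pinned action of a finite quotient $\Ga$ of $\pi_1(U)$. Let $T$ be the torus of the pinning. A \emph{parahoric model} of $G$ is a smooth affine $A$-group scheme with connected fibers which extends $G$ and which is parahoric over $k\pot{t}$. The representation $X^*(T)_\bbQ$ has an Artin conductor $a_k$ over $k\rpot{t}$, and an Artin conductor $a_x$ over $\bK\rpot{t-x}$ for each zero $x\in\bK$ of $f$.

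\bigskip
\noindent{\bf Theorem B.} \emph{Consider the following properties, where in i) and ii) a finite extension of $R$ is allowed.\smallskip\\
i) The group $G$ has a parahoric model.\smallskip\\
ii) The torus $T$ has a parahoric model.\smallskip\\
iii) The total Artin conductor is constant, that is, $\sum_x a_x=a_k$.\smallskip\\
Then $i)\Leftrightarrow ii)\Rightarrow iii)$. All three are equivalent if $X^*(T)$ is a permutation module, in particular if $G$ is simply connected or adjoint.}
\bigskip

Together with Theorem A, this is a criterion of N\'eron-Ogg-Shafarevich type: for these groups, the Galois action on the root datum decides whether there is a model with ind-proper Grassmannian. The implication $iii)\Rightarrow ii)$ fails for a two-dimensional torus, cf.\ Example \ref{counterex}. The proof rests on the theorems of Chai-Yu \cite{CY} and Deligne \cite{La} on conductors. The models are obtained from a big cell by passing to an affine hull. This method goes back to Raynaud \cite{Ra} and is the one of \cite{Lo} and \cite{FHLR}; see \cite{BI} and \cite{BP} for related constructions. Our choice of root groups also covers odd unitary groups in residue characteristic $2$.

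Finally let $S=\Spec R$, and assume that the special fiber of $D$ is supported at one point $z$, at which $\calG$ is parahoric. Then the special fiber of $\Gr_{\calG,D}$ is the affine flag variety of a parahoric group scheme $\calP$ over $k\pot{t}$. Let $Y_K$ be a \emph{Schubert variety} in the generic fiber, i.e.\ a geometrically integral closed subscheme of finite type which is stable under the positive loop group. Let $Y$ be its flat closure.

\bigskip
\noindent{\bf Theorem C.} \emph{i) The scheme $Y$ is projective over $R$, and every generic point of $Y_k$ has an open neighborhood in $Y$ isomorphic to an affine space over $R$. In particular, the normalization of $Y$ has reduced special fiber.\smallskip\\
ii) If $\calP$ is special, then $Y_k$ is irreducible. If moreover the Schubert variety $(Y_k)_{\on{red}}$ is normal, then $Y$ is normal and $Y_k$ is reduced.}
\bigskip

We do not assume that $\calG$ is reductive along $D_K$, and this gives degenerations between affine flag varieties of different types, cf.\ Example \ref{exotic}. For global Schubert varieties, the proof shows without nearby cycles that the special fiber is supported on the admissible locus, a theorem of Zhu \cite{Zh} and Haines-Richarz \cite{HR1}.

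Let us say what is not proved. Theorem A i) gives stability under generization, and we do not show that the parahoric locus is open. Theorem C falls short of a coherence theorem for all families, because we do not prove that $Y$ is normal when $\calP$ is not special. For the local models of Shimura varieties much more is known, cf.\ \cite{Zh}, \cite{PZ}, \cite{FHLR}, \cite{HSY}, and for those Theorem C contributes only a new proof.

The paper is organized as follows. Theorems A, B and C are proved in \S 1, \S 2 and \S 3. The appendix contains the lemma on affine hulls which is used in \S 2.

\medskip
\noindent{\bf Notation.} Unless stated otherwise, $R,\pi,K,k$ are as above, and $\bK$ is an algebraic closure of $K$. A finite extension of $R$ is its integral closure in a finite extension of $K$. An ind-scheme of ind-finite type is ind-proper if all its closed subschemes of finite type are proper.

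\section{BD-Grassmannians in families}

In \S 1.1 we list the results which we use. The three parts of Theorem A are proved in \S 1.2-1.4.

\subsection{Recollections}\label{recall}
We refer to \cite[\S 3]{HR2} for the following facts. The functor $\Gr_{\calG,D}$ commutes with base change, and by \cite{BL} it may be computed on the completion of $X$ along $D$. It is the product $\Gr_{\calG,D_1}\times_S\Gr_{\calG,D_2}$ if $D=D_1\sqcup D_2$. Hence its geometric fibers are products of quotients $L\calG/L^+\calG$, one for each point in the fiber of $D$. If $\calG\subset \GL_n$ is a closed subgroup with quasi-affine quotient, then $\Gr_{\calG,D}\to\Gr_{\GL_n,D}$ is a quasi-compact immersion, and the target is ind-projective locally on $S$. Such an embedding exists if $X$ is affine, excellent and regular of dimension at most $2$, cf.\ \cite[Corollary 11.7]{PZ}. We write $e$ for the base point.

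We need three results of Richarz.

\begin{thm}\label{richarz}
Let $S$ be the spectrum of an algebraically closed field $\Omega$, and let $x\in X(\Omega)$.\smallskip\\
i) The ind-scheme $\Gr_{\calG,x}$ is ind-proper if and only if $\calG$ is parahoric at $x$.\smallskip\\
ii) Let $\calG$ be parahoric at $x$, and let $\Delta$ be the tautological section of $X$ over $\hat\calO_{X,x}$. Then every point in the special fiber of $\Gr_{\calG,\Delta}$ is a specialization of a point in the generic fiber.\smallskip\\
iii) If the parahoric group scheme at $x$ is special, then the dimensions of the $L^+\calG$-orbits in a connected component of $\Gr_{\calG,x}$ all have the same parity.
\end{thm}

Parts i) and iii) are contained in \cite[Theorems A and B]{Ri}. Part ii) follows from \cite[Lemma 2.12]{Ri}, because every element of the Iwahori-Weyl group lies in some admissible set. By i), being parahoric at a geometric point depends only on its image in $X$.

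The other input is the following lemma, cf.\ \cite[III, 5.5.1]{EGA}. Its variant over a discrete valuation ring is used in \cite[Lemma 1.22]{Ri}. For us it matters that the base may have dimension $2$, and that nothing is assumed about the other fibers.

\begin{lem}\label{conn}
Let $Z$ be a connected separated scheme of finite type over a complete noetherian local ring. If the closed fiber of $Z$ is proper and non-empty, then $Z$ is proper.\hfill$\Box$
\end{lem}

\subsection{Generization}
In \S 1.2 and \S 1.3, let $X$ be affine over $R$, and let $x\in X(R)$ be a section such that $\calG$ is parahoric at $z=x_k$.

\begin{prop}\label{generize}
The group $\calG$ is parahoric at $x_K$.
\end{prop}
\begin{proof}
By Theorem \ref{richarz} i), it suffices to show that every non-empty connected closed subscheme $Z\subset \Gr_{\calG,x}\otimes\bK$ of finite type is proper. The loop group is transitive on $\bK$-points, so we may translate $Z$ and assume that $e\in Z$. After a finite extension of $R$, the subscheme $Z$ is defined over $K$. Its closure in $\Gr_{\calG,x}$ is connected and contains the section $e$. The special fiber of the closure is proper by Theorem \ref{richarz} i). Now Lemma \ref{conn} applies.
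\end{proof}

\begin{proof}[Proof of Theorem A i)]
A specialization in the noetherian scheme $X$ is realized by a morphism $\Spec R\to X$ from a discrete valuation ring. We may enlarge $R$ so that it is complete with algebraically closed residue field. Apply Proposition \ref{generize} to the resulting section of $X\times_S\Spec R$.
\end{proof}

\subsection{Extending points}
The argument above says nothing about those connected components of the generic fiber whose closure might miss the special fiber. To exclude them, we cancel a given modification at $x$ against a second modification at a moving point, using the fusion of Beilinson and Drinfeld \cite{BD}. Then we move the second point away from $x$ inside the special fiber.

\begin{prop}\label{extend}
Every point $y\in\Gr_{\calG,x}(K)$ extends to an $R$-point.
\end{prop}
\begin{proof}
Choose an \'etale coordinate $t$ near $z$ such that $x$ is given by $t=0$. Let $B=R\pot{\tau}$ be a second copy of $\hat\calO_{X,z}=R\pot{t}$, and let $\Delta\in X(B)$ be the tautological section $t=\tau$. Consider the ind-scheme $\Gr_{\calG,x+\Delta}$ over $B$. Its closed fiber is $\Gr_{\calG,z}$, which is ind-proper. Over $B[1/\tau]$ the two sections are disjoint, so there is a projection
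\[
\on{pr}\colon \Gr_{\calG,x+\Delta}\otimes_BB[1/\tau]\;\longrightarrow\;\Gr_{\calG,x}.
\]

Write $y=g\cdot e$ with $g\in\calG(\bK\rpot{t})$. By Proposition \ref{generize}, Theorem \ref{richarz} ii) applies at $x_\bK$. Hence there are a complete discrete valuation ring $V$, an injective local homomorphism $\bK\pot{\tau}\to V$, and a point $c\in\Gr_{\calG,\Delta}(V)$ which specializes to $g^{-1}\cdot e$. The completion of $X_V$ along $x+\Delta$ has coordinate ring $V\pot{t}$. Thus $c$ is a torsor on $V\pot{t}$ trivialized away from $t=\tau$. Changing the trivialization by $g\in\calG(V\pot{t}[1/t])$ gives a point
\[
g\cdot c\;\in\;\Gr_{\calG,x+\Delta}(V).
\]
Its special point is $e$. Its generic point is mapped to $y$ by $\on{pr}$, because $c$ is trivialized near $t=0$ as soon as $\tau$ is invertible.

Let $Z\subset\Gr_{\calG,x+\Delta}$ be the closure of the image of $g\cdot c$. It is irreducible and of finite type over $B$. It dominates $\Spec B$, because $B\to V$ is injective. It contains the point of the section $e$ over the prime ideal $(\tau)$, and therefore it meets the closed fiber. By Lemma \ref{conn}, the scheme $Z$ is proper over $B$, and so $Z\to\Spec B$ is surjective.

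Choose a point of $Z$ over the prime ideal $(\pi)$. This prime does not contain $\tau$, so $\on{pr}$ is defined at the chosen point. Its image lies in the closure of $y$ and in the special fiber of $\Gr_{\calG,x}$. The local ring of the closure of $y$ at this image is a subring of $K$ which dominates $R$. Hence it equals $R$, and $y$ extends.
\end{proof}

\subsection{Purity and properness}

\begin{proof}[Proof of Theorem A iii)]
Let $j\colon X\setminus\{z\}\to X$ be the inclusion, and let $\calF$ be the given torsor. As $X$ is regular of dimension $2$ at $z$, the only possible extension is the relative spectrum of $j_*\calO_\calF$. Its formation commutes with flat base change, and being a torsor is local for the fpqc topology. We may therefore assume that $S=\Spec R$ with $R$ complete and $k$ algebraically closed. We may also shrink $X$ around $z$ and pass to finite extensions of $R$.

A torsor under a connected reductive group over the function field of a curve over $\bK$ is trivial, cf.\ \cite[8.6]{BS}. So we may assume that $\calF$ is generically trivial. Let $\eta$ be the generic point of the component of $X_k$ through $z$. The group $\calG$ is reductive over the discrete valuation ring $\calO_{X,\eta}$, and generically trivial torsors under such groups are trivial by the theorem of Nisnevich, cf.\ \cite{Gu}. Hence, after shrinking $X$, the torsor $\calF$ is trivial away from finitely many horizontal curves through $z$. These are finite over $R$, because $R$ is henselian. After a finite extension, $\calF$ is trivialized away from distinct sections $x_1,\dots,x_n$ through $z$, where $n\geq1$.

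We argue by induction on $n$. The restriction of $\calF$ to a neighborhood of $x_{1,K}$ defines a point of $\Gr_{\calG,x_1}(K)$. By Proposition \ref{extend}, it comes from a torsor $\calF_1$ on $X$. The group $\on{Aut}(\calF_1)$ is \'etale locally isomorphic to $\calG$, so it is parahoric at $z$. The $\on{Aut}(\calF_1)$-torsor $\on{Isom}(\calF_1,\calF)$ is trivialized away from $\{z\}\cup x_2\cup\dots\cup x_n$. If $n=1$, it is trivial on $X\setminus\{z\}$. Otherwise it extends by induction. In both cases $\calF$ extends.
\end{proof}

\begin{proof}[Proof of Theorem A ii)]
If the valuative criterion holds, then the geometric fibers of $\Gr_{\calG,D}$ are ind-proper, and Theorem \ref{richarz} i) applies. Conversely, let $\calG$ be parahoric at the closed points of $D$, hence at all points of $D$ by part i). Let $V$ be a discrete valuation ring over $S$ with fraction field $L$. A point of $\Gr_{\calG,D}(L)$, glued to the trivial torsor on $X_V\setminus D_V$, is a torsor on the complement of the finitely many closed points of $D_V$. It extends uniquely to $X_V$ by part iii). Thus $\Gr_{\calG,D}(V)=\Gr_{\calG,D}(L)$.

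Under either additional hypothesis, there is an immersion $\Gr_{\calG,D}\to\Gr_{\GL_n,D}$ locally on $S$, cf.\ \S\ref{recall}. It is closed by the valuative criterion.
\end{proof}

\begin{cor}
Let $X$ be projective over $R$, and let $\calG$ be parahoric at all points of $X_k$. Then every $\calG$-torsor on $X_K$ extends to $X$ after a finite extension of $R$.
\end{cor}
\begin{proof}
After a finite extension the torsor is generically trivial, so it extends over the generic points of $X_k$. Theorem A iii) applies at the remaining points.
\end{proof}

\section{Conductors and parahoric models}

We keep the notation of Theorem B. A \emph{place} is one of the homomorphisms $A\to k\pot{t}$ and $A\to\bK\pot{t-x}$, where $x$ is a zero of $f$. Objects of finite presentation over $A$ are defined over an \'etale neighborhood of the origin in $\bbA^1_R$. So, by Theorem A i), a parahoric model is parahoric at every place. For a torus this means that it is the connected N\'eron model at every place. If $h\in A\setminus\pi A$, then $A/h$ is finite and flat over $R$. It follows that
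\begin{equation}\label{weier}
\sum_x\ord_x(h)\;=\;\ord_t(h\bmod\pi)\qquad\text{for all } h\in A[1/f]^\times.
\end{equation}

\subsection{The conductor defect}
For a representation $M$ of $\Ga$ over $\bbQ$, let
\[
\df(M)\;=\;\sum_xa_x(M)-a_k(M).
\]
This number is additive in $M$, and it does not change under finite extensions of $R$.

\begin{lem}\label{deligne}
We have $\df(M)\geq0$. Hence $\df(M)=0$ implies $\df(M')=0$ for every subrepresentation $M'$ of $M$.
\end{lem}
\begin{proof}
After a finite extension, $\Ga$ is also the geometric monodromy group of $U_\bK$. Reduce a lattice in $M$ modulo a prime $\ell$ which is invertible in $k$ and does not divide $|\Ga|$. This gives a local system on $U$, again denoted $M$, with the same conductors. Let $j\colon U\to\Spec A$ be the inclusion, and let $I_x,I_k\subset\Ga$ be the inertia groups at the places. Deligne's formula \cite[Th\'eor\`eme 5.1.1]{La} states that
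\[
\sum_x\big(a_x(M)+\dim M^{I_x}\big)-\big(a_k(M)+\dim M^{I_k}\big)\;=\;\dim H^1(A\otimes_R\bK,\,j_!M).
\]
The exact sequence $0\to M^\Ga\to\bigoplus_xM^{I_x}\to H^1(A\otimes_R\bK,j_!M)$ now gives $\df(M)\geq\dim M^{I_k}-\dim M^\Ga\geq0$.
\end{proof}

For a finite $\Ga$-set $E$, let $B_E$ be the normalization of $A$ in the corresponding \'etale cover of $U$. It is finite and Cohen-Macaulay, hence free over $A$. After a finite extension of $R$, the ring $B_E\otimes_R\bK$ is normal, and we assume this for the finitely many $E$ which occur below. The next lemma is the usual different criterion for good reduction.

\begin{lem}\label{perm}
We have $\df(\bbQ[E])=0$ if and only if $B_E/\pi$ is normal. In this case $B_E$ is regular, and its base change to every place is a product of discrete valuation rings.
\end{lem}
\begin{proof}
Let $h\in A$ be the discriminant of $B_E$. By the conductor-discriminant formula, $a_x(\bbQ[E])=\ord_x(h)$, and $a_k(\bbQ[E])$ is the order of the discriminant of the normalization of $B_E/\pi$. By \eqref{weier}, the defect is twice the colength of $B_E/\pi$ in its normalization.
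\end{proof}

\subsection{Necessity}\label{necess}
We use the following facts about a smooth affine group scheme over a henselian local ring. Cocharacters of the closed fiber lift, and two cocharacters with the same reduction are conjugate, cf.\ \cite[XI, \S 4-5]{SGA3}. The centralizer of a cocharacter is a smooth closed subgroup scheme, and its fibers are connected wherever those of the group are, cf.\ \cite[\S 2.1]{CGP}.

\begin{proof}[Proof of $i)\Rightarrow ii)$]
Let $\calG$ be a parahoric model. Over $k\rpot{t}$, choose a maximal split torus whose apartment contains the facet of $\calG$, and a regular cocharacter of this torus. The cocharacter extends over $k\pot{t}$, and its centralizer in $\calG\otimes k\pot{t}$ is the connected N\'eron model of a maximal torus. Lift its reduction to a cocharacter $\chi$ of $\calG$, and let $\calZ$ be the centralizer of $\chi$. Then $\calZ\otimes k\pot{t}$ is conjugate to the N\'eron model above. As $U$ is connected, the Levi subgroup $\calZ_U$ is a maximal torus of $G$, and $\chi$ defines a Borel subgroup containing it. The maximal toral quotients of any two Borel subgroups are canonically isomorphic. So $\calZ_U\simeq T$, and $\calZ$ is a parahoric model of $T$.
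\end{proof}

\begin{proof}[Proof of $ii)\Rightarrow iii)$]
Let $\calT$ be a parahoric model of $T$, and let $\omega$ generate its invariant differential forms of top degree. If $(\lambda_i)$ is a basis of $X^*(T)$, then the square of $\bigwedge_id\lambda_i/\lambda_i$ is defined over $U$. It equals $h\omega^2$ for some $h\in A[1/f]^\times$. At each place, the order of $h$ is by definition twice the base change conductor of $T$. The theorem of Chai, Yu and de Shalit \cite{CY} says that over a complete field with perfect residue field the base change conductor of a torus is half the Artin conductor of $X^*(T)_\bbQ$. So \eqref{weier} is the equality in iii).
\end{proof}

If $X^*(T)$ is the permutation module on $E$ and iii) holds, then $\Res_{B_E/A}\bbG_m$ is a parahoric model of $T$ by Lemma \ref{perm}. It remains to prove $ii)\Rightarrow i)$.

\subsection{Root groups}
Let $\calT$ be a parahoric model of $T$, so that $\df(X^*(T)_\bbQ)=0$. Every $\Ga$-orbit $E$ of roots is, as a $\Ga$-set, a quotient of an orbit of simple roots. Hence $\bbQ[E]$ embeds into $X^*(T)_\bbQ$. By Lemma \ref{deligne}, the conclusion of Lemma \ref{perm} holds for all these $B_E$.

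Extend the pinning to a Chevalley-Steinberg system, cf.\ \cite[4.1]{BT}. Let $a$ be a non-divisible root of $G$ relative to the maximal split subtorus of $T$, and let $B=B_E$ for the orbit $E$ of roots above $a$. We define a model $\calU_a$ of the root group $U_a$ which, as a scheme, is an affine space over $A$.\smallskip

\noindent a) If $a$ lies in a reduced irreducible component of the relative root system, then $U_a=\Res_{B[1/f]/U}\bbG_a$. We let $\calU_a=\Res_{B/A}\bbG_a$.\smallskip

Otherwise $a$ lies in a component of type $BC_n$, with roots $\pm\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$ and $\pm2\epsilon_i$. The ring $B$ is the same for all non-divisible roots of this component. It is free of rank $2$ over the ring $C$ attached to the roots $\pm2\epsilon_i$. Write $B=C[\theta]$, denote the conjugation by a bar, and let $\delta=\theta-\bar\theta$.\smallskip

\noindent b) For $a=\epsilon_i-\epsilon_j$, $\epsilon_i+\epsilon_j$ and $-\epsilon_i-\epsilon_j$, we let $\calU_a$ be the vector group of the $A$-module $B$, $\delta^{-1}B$ and $\delta B$, respectively.\smallskip

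\noindent c) For $a=\pm\epsilon_i$, the group $U_a$ consists of the pairs $(u,v)$ with $v+\bar v=u\bar u$. We let $\calU_{\epsilon_i}$ be the Weil restriction from $C$ to $A$ of
\[
\{(u,v)\in B\times\delta^{-1}B\;|\;v+\bar v=u\bar u\}.
\]
This is an affine space, because the trace maps $\delta^{-1}B$ to $C$ and sends $\theta/\delta$ to $1$. We let $\calU_{-\epsilon_i}$ be its transform under $(u,v)\mapsto(\delta u,\delta\bar\delta v)$.\smallskip

For any fixed order of the roots, let
\[
\calC\;=\;\prod_{a<0}\calU_a\times\calT\times\prod_{a>0}\calU_a.
\]
Then $\calC_U$ is the big cell of $G$.

\begin{lem}\label{cell}
For every place $A\to O$ there is a special parahoric model $\calP_O$ of $G$ over $O$ whose big cell is $\calC\otimes_AO$.
\end{lem}
\begin{proof}
Let $F$ be the fraction field of $O$, and let $\nu$ be the valuation on $\bar F$. The Chevalley-Steinberg system defines a special point in the apartment of $G_F$. Its valuation on the root groups is $\nu(u)$ for non-multipliable roots and $\frac12\nu(v)$ for multipliable roots, cf.\ \cite[4.2.2]{BT}. On each factor of $G_F$ of type $BC_n$, translate this point by the vector on which every $\epsilon_i$ has the value $\frac12\nu(\delta)$. Call the result $p$. The valuation on a multipliable root group takes every value in $\frac12\nu(L^\times)$, where $L$ is the corresponding factor of $B\otimes_AF$, cf.\ \cite[4.2.21]{BT}. So there is a wall through $p$ in every direction, and $p$ is special.

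On a factor of type $BC_n$, the fixers of $p$ in the root groups of $\pm(\epsilon_i+\epsilon_j)$ and $\pm\epsilon_i$ are given by $\nu(u)\geq\mp\nu(\delta)$ and $\nu(v)\geq\mp\nu(\delta)$. These are the conditions in b) and c), since in c) the condition on $u$ follows from the one on $v$. On the factors of $C\otimes_AO$ over which $B$ splits, $\delta$ is a unit, and b) and c) give the integral points of the Chevalley root groups. Thus in every case $\calU_a(O)$ is the fixer of $p$ in $U_a(F)$.

The residue field of $O$ is algebraically closed, so a smooth affine $O$-scheme with non-empty special fiber and given irreducible generic fiber is determined by its $O$-points, cf.\ \cite[1.7]{BT}. Hence $\calU_a\otimes O$ is the product of the Bruhat-Tits root group schemes of $p$ which lie in $U_a$. As $\calT\otimes O$ is the connected N\'eron model, the lemma follows from \cite[4.6.2]{BT}.
\end{proof}

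\subsection{Sufficiency}

\begin{proof}[Proof of $ii)\Rightarrow i)$]
Let $\Sigma=U\cup\Spec A[1/\pi]$ be the punctured spectrum of $A$. Glue $G_\bK$ to the groups $\calP_O$ at the places $O=\bK\pot{t-x}$, using \cite{BL}. The result is defined over a finite extension of $K$. After extending $R$, we obtain a smooth affine group scheme $\calG_\Sigma$ with connected fibers which extends $G$ and contains $\calC_\Sigma$ as an open subscheme.

Let $d$ be the regular function on $G$ whose restriction to the big cell is $(u^-,s,u^+)\mapsto(2\rho)(s)$. Its non-vanishing locus is the big cell. The character $2\rho$ is a unit on $\calT$, because its divisor is a combination of fibers and is trivial along the unit section. So $d$ is a unit on $\calC$. Since $\calC_\Sigma$ is dense in every fiber, $d$ is regular on $\calG_\Sigma$ by normality. The open immersion $\calC_\Sigma\to\calG_\Sigma$ is affine, so its complement is a divisor, and this divisor has no vertical component. Hence $\calC_\Sigma$ is the non-vanishing locus of $d$ in $\calG_\Sigma$.

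By Lemma \ref{hull}, the group $\calG_\Sigma$ extends to a smooth affine $A$-group scheme $\calG$ which contains $\calC$ as an open subscheme. Let $O=k\pot{t}$ and $F=k\rpot{t}$. The neutral component of $\calG\otimes O$ and the group $\calP_O$ both have $\calC(O)\cdot\calC(O)$ as their set of $O$-points, so they are equal. We have to show that the closed fiber of $\calG$ is connected, that is, $\calG(O)=\calP_O(O)$.

The group $\calG(O)$ normalizes $\calP_O(O)$, so it fixes the vertex $p$ of the reduced building. As $p$ is special, its stabilizer lies in $\calP_O(O)\cdot T(F)$. It therefore suffices to prove that $T(F)\cap\calG(O)=\calT(O)$. The cocharacter $2\rho^\vee$ of $T$ extends to $\calT_\Sigma$ by the N\'eron mapping property, and then to $\calT$ because $\calT$ is affine. Let $\calZ$ be its centralizer in $\calG$. Over $\Sigma$, the subgroups $\calT\subset\calZ$ are smooth of the same dimension with connected fibers, so they are equal. A flat affine $A$-scheme is the spectrum of its ring of functions over $\Sigma$. Hence $\calZ=\calT$. Thus $\calT$ is closed in $\calG$, which proves the claim and Theorem B.
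\end{proof}

\begin{cor}
Let $k$ be of positive characteristic, and let $G_0$ be a simply connected or adjoint group over $k\rpot{t}$. Then some special parahoric group scheme of $G_0$ lifts to a parahoric model over $A$, for some $R$ of characteristic $0$. Its BD-Grassmannians are ind-projective over $R$.
\end{cor}
\begin{proof}
The group $G_0$ is quasi-split, and we may assume that it is almost simple over $k\rpot{t}$. It is then given by a connected Dynkin diagram and a separable tower $k\rpot{v}/k\rpot{u}/k\rpot{t}$ whose upper step has degree at most $3$. By Krasner's lemma we may choose $t$ to be a polynomial in $u$, and $u$ a polynomial in $v$. Lift these polynomials to the Witt vectors. The resulting tower defines a quasi-split group $G$ away from its discriminant. The covers attached to the orbits of simple roots are normal modulo $\pi$. So Lemma \ref{perm} gives property iii), and the construction above and Theorem A apply.
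\end{proof}

\begin{ex}\label{counterex}
Let $\on{char}(k)\neq2$, and let $T_1$ and $T_2$ be the norm one tori of $\sqrt t$ and $\sqrt{t-\pi}$. Let $T$ be the quotient of $T_1\times T_2$ by $(-1,-1)$. The conductors at $x=0$ and $x=\pi$ are $1$, and $a_k=2$. So iii) holds.

Suppose that $T$ has a parahoric model $\calT$. Let $\varepsilon\in T(U)$ be the common image of $(-1,1)$ and $(1,-1)$. At each of the places $x=0,\pi$ one of the tori $T_i$ is split, so $\varepsilon$ lies in the connected N\'eron model there. Hence $\varepsilon\in\calT(\Sigma)=\calT(A)$. Over $k\rpot{t}$, the map $(b,c)\mapsto(bc,bc^{-1})$ identifies $T$ with $T_1\times T_1$, and it sends $\varepsilon$ to $(-1,-1)$. This point does not lie in the connected N\'eron model, a contradiction.
\end{ex}

\section{Degenerations of Schubert varieties}

We keep the notation of Theorem C, and let $n=\dim Y_K$. The completion of $X$ along $D$ has coordinate ring $R\pot{t}$. By Theorem A, the scheme $Y$ is projective over $R$. The positive loop group acts on $Y$ through a smooth affine quotient $H=\Res_{mD/R}\calG$ with connected fibers. So the irreducible components of $Y_k$ are Schubert varieties of dimension $n$ in $L\calP/L^+\calP$.

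\subsection{Lifting cells}
Attractors for $\bbG_m$-actions on local models are studied in \cite{HR1}. We need only the case of a point which attracts a whole neighborhood.

\begin{lem}\label{attr}
Let $Z\subset L\calP/L^+\calP$ be a Schubert variety of dimension $n$. There are a regular cocharacter $\chi$ of $\calP$, a $\chi$-fixed point $w\in Z$, and a morphism $\sigma\colon\bbA^n_k\to L^+\calP$ with $\sigma(0)=1$ such that:\smallskip\\
i) $\sigma$ is equivariant for conjugation by $\chi$ and a linear action on $\bbA^n_k$ with positive weights;\smallskip\\
ii) $v\mapsto\sigma(v)\cdot w$ is an open immersion into $Z$.
\end{lem}
\begin{proof}
Choose an apartment and an alcove $\mathfrak c$ in it whose closure contains the facet of $\calP$. The corresponding Iwahori subgroup has a dense orbit in $Z$. It is the orbit of an element $w$ of the Iwahori-Weyl group which is minimal in its coset. This cell is the product of the one-dimensional affine root spaces for the $n$ affine roots which are positive on $\mathfrak c$ and negative on $w\mathfrak c$, cf.\ \cite[\S 8]{PR}. This gives $\sigma$, and the weights are the gradients of these affine roots. They are all positive on $p-q$, for any $p\in\mathfrak c$ and $q\in w\mathfrak c$. Take for $\chi$ a multiple of a regular rational vector close to $p-q$.
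\end{proof}

\begin{proof}[Proof of Theorem C i)]
Apply Lemma \ref{attr} to an irreducible component $Z$ of $Y_k$, and let $Z^\circ\simeq\bbA_k^n$ be the resulting cell. It lies in the open orbit of $Z$, so it is open in $Y_k$. By the facts recalled in \S\ref{necess}, the cocharacter $\chi$ lifts to $R\pot{t}$. This gives a cocharacter of $H$, and so an action of $\bbG_m$ on $Y$. The embedding into $\Gr_{\GL_N,D}$ provides an equivariant ample line bundle. Choose a homogeneous section of a power of it which vanishes on $Y_k\setminus Z^\circ$ but not at $w$. Its non-vanishing locus is a stable affine open subscheme $\Spec B\subset Y$. The special fiber of $\Spec B$ is a stable open neighborhood of $w$ in $Z^\circ$, so its support is all of $Z^\circ$.

Thus $B=\bigoplus_iB_i$ is a finitely generated graded $R$-algebra, $B$ and $B\otimes_R\bK$ are domains, and $(B/\pi)_{\on{red}}$ is a polynomial ring with generators of positive degree. We claim that
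\begin{equation}\label{graded}
B_0=R\qquad\text{and}\qquad B_i=0\;\text{ for }i<0.
\end{equation}
The ring $B_0$ is a finitely generated domain over $R$, and $B_0/\pi$ is artinian and non-zero. As $R$ is henselian, $B_0$ is finite over $R$. Since $B_0\otimes_R\bK$ is a domain, we get $B_0=R$. Hence each $B_i$ is a finite $R$-module. The homogeneous generators of $B/\pi$ of negative degree are nilpotent, so $B_i/\pi=0$ for $i\ll0$. By Nakayama's lemma $B_i=0$ for $i\ll0$. As $B$ is a domain, \eqref{graded} follows.

The projection $B\to B_0$ is a fixed section $y\in Y(R)$ through $w$. Let $H^+\subset H$ be the subgroup which is contracted to the identity by $\chi$. It is smooth and affine, cf.\ \cite[\S 2.1]{CGP}, and its coordinate ring is positively graded with $R$ in degree $0$. So this ring is a polynomial ring on homogeneous generators. The morphism $\sigma$ maps to $H_k^+$. Lifting the images of the generators gives an equivariant morphism $\tilde\sigma\colon\bbA^n_R\to H^+$.

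The morphism $\bbA^n_R\to Y$, $v\mapsto\tilde\sigma(v)\cdot y$ is equivariant and maps the zero section to $y$. So it factors through $\Spec B$, and we obtain a graded homomorphism $B\to R[v_1,\dots,v_n]$. It is surjective modulo $\pi$ by Lemma \ref{attr} ii), hence surjective by Nakayama's lemma in each degree. Both rings are domains of dimension $n+1$, so $\Spec B\simeq\bbA^n_R$.

Let $\tilde Y\to Y$ be the normalization, a finite morphism. The generic points of $\tilde Y_k$ lie over generic points of $Y_k$, near which $\tilde Y\to Y$ is an isomorphism. So $\tilde Y_k$ is generically reduced. It has no embedded points, being a Cartier divisor in a normal scheme. Hence it is reduced.
\end{proof}

\subsection{Special parahoric groups}

\begin{proof}[Proof of Theorem C ii)]
The scheme $\tilde Y_k$ is connected by Zariski's connectedness theorem, and by i) its irreducible components correspond bijectively to those of $Y_k$. The completed local rings of $\tilde Y$ at closed points are domains of dimension $n+1$. By Grothendieck's theorem \cite[XIII, 2.1]{SGA2}, their quotients by $\pi$ cannot be disconnected by removing a closed subset of dimension less than $n-1$. So if $Y_k$ is reducible, two of its components meet in dimension $n-1$. Their intersection is a finite union of orbits. This gives orbits of dimensions $n$ and $n-1$ in one connected component, which contradicts Theorem \ref{richarz} iii).

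Thus $Y_k$ is irreducible, and it is generically reduced by i). The last assertion is Hironaka's lemma \cite[IV, 5.12.8]{EGA}, applied to the local rings of $Y$: an excellent local domain is normal, with reduced quotient by $\pi$, if this quotient is irreducible, generically reduced and has normal reduction.
\end{proof}

\begin{rmk}
Let $Y=M_\mu$ be a global Schubert variety as in \cite[\S 2]{Ri}. The point $y_K$ in the proof of i) lies in the open orbit and is fixed by a regular cocharacter. So it is the point attached to a conjugate $\lambda$ of $\mu$ under the absolute Weyl group. By \cite[Lemma 1.21]{Ri}, the component $Z$ is the Schubert variety of the image $\bar\lambda\in X_*(T)_I$. Its dimension is $\langle\mu,2\rho\rangle$, and by \cite[Corollary 2.10]{Ri} this forces $\lambda$ to be dominant for a rational Borel subgroup. Hence the special fiber of $M_\mu$ is contained in the admissible locus, which is the converse of \cite[Lemma 2.12]{Ri}.
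\end{rmk}

\begin{ex}\label{exotic}
Let $\on{char}(k)\neq2$, let $X=\Spec R[t]$, and put $u^2=t$. Let $\calG'$ be the unitary group of the standard perfect skew-hermitian form on $\Lambda=R[u]^{2r}$. Let $x$ be the section $t=\pi^2$. The group $x^*\calG'$ acts on $\Lambda/(u-\pi)\Lambda$, through $\GL_{2r}$ over $K$ and through $\on{Sp}_{2r}$ over $k$. Both groups are transitive on lines with smooth stabilizers, so the stabilizer of a line is smooth over $R$. Let $\calG$ be the dilatation of $\calG'$ in this stabilizer. It is parahoric at $x_k$. By Theorem A, the ind-scheme $\Gr_{\calG,x}$ is ind-projective. Its generic fiber is the affine flag variety of pairs of lattices of colength one for the split group $\GL_{2r}$, and its special fiber is a partial affine flag variety of a ramified unitary group. Theorem C i) applies to all its Schubert varieties.
\end{ex}

\appendix

\section{Affine hulls}

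The following lemma is a variant of results of Raynaud \cite[Chapitre VII]{Ra}. We include a proof in the form which we need.

\begin{lem}\label{hull}
Let $A$ be a regular local ring of dimension $2$ with maximal ideal $\mathfrak m$, algebraically closed residue field and punctured spectrum $\Sigma$. Let $\calG_\Sigma$ be a smooth affine $\Sigma$-group scheme, and let $d$ be a function on it which is $1$ on the unit section. Assume that the non-vanishing locus of $d$ is $\calC_\Sigma$ for a smooth affine $A$-scheme $\calC$. Then $\calG=\Spec H^0(\calG_\Sigma,\calO)$ is a smooth affine $A$-group scheme which extends $\calG_\Sigma$ and contains $\calC$ as an open subscheme.
\end{lem}
\begin{proof}
The direct image of $\calO_{\calG_\Sigma}$ on $\Sigma$ is the union of its coherent subsheaves, which are vector bundles. The sections of a vector bundle on $\Sigma$ form a reflexive, hence free, $A$-module. So $N=H^0(\calG_\Sigma,\calO)$ is flat over $A$, and $\calG$ extends $\calG_\Sigma$. Every flat $A$-module equals its module of sections over $\Sigma$. Applied to the tensor powers of $N$, this shows that $N$ is a Hopf algebra. Applied to the coordinate ring of $\calC$, it shows that $\calC=\Spec N[1/d]$. In particular $\calC$ is an open neighborhood of the unit section of $\calG$.

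The closed fiber of $\calG$ is an affine group scheme over a field which is smooth near the identity, so it is smooth. Hence the flat schemes $\calG\otimes A/\mathfrak m^i$ are smooth. As $\calG$ is affine, every rational point of the closed fiber lifts to a point $g\in\calG(\hat A)$. The translates $g\cdot\calC_{\hat A}$ and the preimage of $\Sigma$ form an open cover of $\calG_{\hat A}$ by smooth schemes. So $\calG$ is smooth by faithfully flat descent.
\end{proof}

\end{document}
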